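\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\id}{\mathrm{id}}
\newcommand{\orb}{\operatorname{orb}}

\title{Sampling Unlabeled Chordal Graphs in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an exactly uniform unlabeled chordal graph on $n$ vertices can be generated in expected time $O(n^2)$. This is optimal, and it improves on the $O(n^7)$ arithmetic operations used by H\'ebert-Johnson and Lokshtanov. Each trial of our algorithm takes $O(n^2)$ time in the worst case and fails with exponentially small probability. The expected time is therefore $O(n^2)$ even when we condition on the output, which answers a question of theirs. We also obtain (1) a uniform sampler for unlabeled $\omega$-colorable chordal graphs that runs in polynomial time when $\omega$ is part of the input, and (2) an algorithm that counts these graphs exactly in time $2^{O(\sqrt\omega)}n^{O(1)}$.
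\end{abstract}

\section{Introduction}

A graph is \emph{chordal} if each of its cycles of length four or more has a chord. Many algorithms and conjectures concern chordal graphs, and it is natural to try them out on random instances. A uniformly random labeled graph is biased against isomorphism classes with many symmetries. One would therefore like to sample the isomorphism classes themselves, that is, the \emph{unlabeled} graphs.

H\'ebert-Johnson, Lokshtanov, and Vigoda~\cite{HLV} showed how to count and sample labeled chordal graphs with $O(n^7)$ arithmetic operations. H\'ebert-Johnson and Lokshtanov~\cite{HL} then obtained a uniform sampler for unlabeled chordal graphs that uses $O(n^7)$ arithmetic operations in expectation. To our knowledge, this is still the best bound. The operations are performed on integers with $\Theta(n^2)$ bits, and the sampler occasionally calls a subroutine that takes exponential time. Our main result removes both of these costs. We measure time on a RAM with $O(\log n)$-bit words and fair random bits.

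\begin{theorem}\label{thm:main}
There is a randomized algorithm that, on input $n$, runs in $O(n^2)$ time in the worst case, uses at most $n^2/4+O(n)$ random bits, and either outputs an unlabeled chordal graph on $n$ vertices or reports failure. It fails with probability at most $2^{-n/200}$, and every unlabeled chordal graph on $n$ vertices is output with exactly the same probability.
\end{theorem}

If we repeat this algorithm until it succeeds, the number of trials is independent of the output and has bounded expectation. This gives the following corollary. It settles, for chordal graphs, the question at the end of~\cite{HL} about the running time conditioned on the output.

\begin{corollary}\label{cor:main}
An unlabeled chordal graph on $n$ vertices can be generated uniformly at random in expected time $O(n^2)$. The same bound holds conditioned on any particular output graph.
\end{corollary}

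These bounds are optimal. There are at least $2^{\lfloor n^2/4\rfloor}/n!$ unlabeled chordal graphs, so a uniform sampler must read $n^2/4-O(n\log n)$ random bits on average. The possibility of failure in Theorem~\ref{thm:main} is also unavoidable. An algorithm that tosses a bounded number of fair coins has dyadic output probabilities, whereas there are, for example, ten unlabeled chordal graphs on four vertices. Allowing failure is the usual convention for uniform generators~\cite{JVV}.

Almost all chordal graphs are split graphs with a clique of size about $n/2$~\cite{BRW}. For this reason, the labeled sampler of~\cite{HLV} also accepts a bound $\omega$ on the chromatic number, which for chordal graphs equals the clique number. The unlabeled sampler of~\cite{HL} covers only the unrestricted case $\omega=n$. Our second result covers every $\omega$.

\begin{theorem}\label{thm:omega}
There is a randomized algorithm that, on input $n$ and $1\le\omega\le n$, runs in time $n^{O(1)}$ in the worst case and fails with probability at most $2^{-n}$. When it does not fail, it outputs a uniformly random unlabeled $\omega$-colorable chordal graph on $n$ vertices. The exponent does not depend on $\omega$.
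\end{theorem}

One ingredient of the proof is an exact counting algorithm.

\begin{theorem}\label{thm:count}
The number of unlabeled $\omega$-colorable chordal graphs on $n$ vertices can be computed deterministically in time $2^{O(\sqrt\omega)}n^{O(1)}$.
\end{theorem}

This is polynomial for $\omega=O(\log^2n)$. For $\omega=n$, it counts all unlabeled chordal graphs in time $2^{O(\sqrt n)}$, improving on the recent bound $n^{O(\sqrt n)}$ of Sun~\cite{Sun}.

The sampling of unlabeled graphs goes back to Dixon and Wilf~\cite{DW} and Wormald~\cite{Wor}, who treated the class of all graphs. For tree-like classes, cycle pointing~\cite{BFKV} provides a general method, and Stufler~\cite{Stu} recently gave a sampler for unlabeled rooted trees with linear expected time. Generating functions are known for unlabeled $k$-trees~\cite{GG} and for unlabeled chordal graphs of fixed treewidth~\cite{CR}. In the labeled setting, Zou et al.~\cite{Zou} count and sample graphs of bounded treewidth with any given MSO property, with a non-elementary dependence on the treewidth.

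\subsection{Methods}

As in~\cite{DW,Wor,HL}, we sample a uniformly random pair $(\pi,G)$, where $G$ is a labeled graph and $\pi$ is an automorphism of $G$, and then we forget the labels. In nearly all pairs, $\pi$ is the identity and $G$ is a split graph. Such pairs are easy to generate. The difficulty lies in giving each of the remaining pairs exactly the right probability, which is done in~\cite{HL} by counting them.

We compress these pairs instead. We show that each of them has a codeword of at most $n^2/4+0.99n$ bits, while the total number of pairs is $2^{n^2/4+n-O(\log n)}$. With a small probability, the sampler draws a random string of that length and accepts it only if it is a codeword. Accepting one canonical description of each object is a familiar device; see, for example,~\cite{KLM}.

The code has two parts. To encode a graph, we describe each vertex by a parent and a bit vector, as in the $(n^2/4+o(n^2))$-bit data structure of Munro and Wu~\cite{MW}. We refine this description until the linear term is under control, which gives an algorithmic form of the theorem of Bender, Richmond, and Wormald~\cite{BRW}. To exploit an automorphism, we delete some of the moved vertices, since most of their adjacencies can be recovered from the rest of the graph. This step is in the spirit of Pr\"omel's theorem~\cite{Pro} that almost all members of a rich hereditary class have no symmetries.

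For Theorem~\ref{thm:omega}, a variant of the deletion argument works once $\omega$ exceeds a constant times $\log n$. For smaller $\omega$ we use Theorem~\ref{thm:count}. Its dynamic program counts graphs rooted at a clique, as in~\cite{HLV}, and splits off one orbit of components at a time, as in~\cite{HL,Sun}. The states in~\cite{HL,Sun} describe the permutation on the whole graph. Ours record only its cycle type on the root clique, as is done for $k$-trees in~\cite{GG}. The new step is a rule for enlarging the root clique, which replaces the evaporation sequences of~\cite{HLV,HL,Sun}.

\section{Preliminaries}

Logarithms are to base 2. We write $[n]=\{1,\ldots,n\}$ and $L=\lceil\log(n+1)\rceil$, so that a number between $0$ and $n$ fits in $L$ bits. For a vertex set $S$, we let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$, and we say that $S$ \emph{sees all of} $T$ if $T\subseteq N(S)$. The closed neighborhood of a vertex $v$ is $N[v]$.

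\subsection{Permutations and labeled graphs}

A labeled graph has positive integers as its vertices. Whenever we store a subgraph with $N$ vertices, we relabel it by $[N]$, preserving the order of the labels. A set $S$ is \emph{invariant} under a permutation $\pi$ if $\pi(S)=S$. The orbit of $v$ under $\pi$ is denoted by $\orb(v)$. A permutation of $[n]$ with $\mu$ moved points can be written in $(2\mu+1)L$ bits, by giving $\mu$ and then each moved point with its image.

Let $\Gamma$ be the set of pairs $(\pi,G)$ such that $G$ is a chordal graph on $[n]$ and $\pi$ is an automorphism of $G$. Let $\Gamma^\omega$ be the subset in which $G$ is $\omega$-colorable. A graph with $j$ automorphisms has $n!/j$ distinct labelings, so we have the following standard fact.

\begin{observation}\label{obs:pairs}
Every unlabeled chordal graph on $n$ vertices is represented by exactly $n!$ pairs in $\Gamma$.
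\end{observation}

\subsection{Chordal graphs and related notions}\label{sec:chordal}

We use the following facts, which can be found in~\cite{BP}. Induced subgraphs of chordal graphs are chordal. A vertex is \emph{simplicial} if its neighborhood is a clique, and a chordal graph that is not complete has two non-adjacent simplicial vertices. If the common vertices of two chordal graphs form a clique in both, then the union of the graphs is chordal, and each of its cliques lies in one of the two. We call this \emph{gluing}.

\emph{Maximum cardinality search} orders the vertices by repeatedly visiting an unvisited vertex with the most visited neighbors, with ties broken arbitrarily. Let $N^-(v)$ be the set of neighbors of $v$ that are visited before $v$. Tarjan and Yannakakis~\cite{TY} proved that the graph is chordal if and only if every $N^-(v)$ is a clique, and that both the search and this test take linear time.

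For a chordal graph $G$, we fix the following choices, breaking all remaining ties by label. A first search yields a maximum clique $K(G)$, namely a largest set of the form $N^-(v)\cup\{v\}$. A second search visits the vertices of $K(G)$ before all others, which the search rule permits. From now on, $N^-$ refers to this second search. All of this takes $O(n^2)$ time. Since $|N^-(v)|\le|K(G)|-1$, greedy coloring in this order uses $|K(G)|$ colors.

\subsection{Generators and encodings}

Our machine does arithmetic on words, or reads one fair random bit, in unit time. A \emph{uniform generator} for a finite set outputs an element of the set or fails, and gives all elements the same probability.

\begin{lemma}\label{lem:draw}
Let $b\ge1$ and $t=\lceil\log b\rceil+n$. There is a uniform generator for $\{0,\ldots,b-1\}$ that uses $t$ random bits and $O(t^2)$ time, and fails with probability at most $2^{-n}$.
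\end{lemma}

\begin{proof}
Draw a $t$-bit integer $x$. Return $x\bmod b$ if $x<b\lfloor2^t/b\rfloor$, and fail otherwise. Fewer than $b$ values of $x$ lead to failure.
\end{proof}

An \emph{encoding} of a set of graphs or pairs on $[n]$ assigns a binary codeword to each member. We require an encoder and a decoder that run in $O(n^2)$ time. The decoder is given $n$, reads from left to right, and recognizes the end of the codeword. Thus the code is prefix-free, and at most $2^\ell$ members have codewords of length at most $\ell$.

\section{Sampling unlabeled chordal graphs}\label{sec:sampler}

In this section we prove Theorem~\ref{thm:main}. By Observation~\ref{obs:pairs}, it suffices to give a uniform generator for $\Gamma$. Let
\[
\mathcal K=\{k\in[n]:k(n-k)\ge n^2/4-n\}=\{k\in[n]:|k-n/2|\le\sqrt n\}.
\]

\begin{definition}
A chordal graph $G$ on $[n]$ is \emph{typical} if $|K(G)|\in\mathcal K$ and $[n]\setminus K(G)$ is an independent set. A pair $(\pi,G)\in\Gamma$ is \emph{typical} if $\pi=\id$ and $G$ is typical. All other pairs are \emph{exceptional}.
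\end{definition}

The following theorem is proved in Section~\ref{sec:encoding}.

\begin{theorem}\label{thm:compress}
For all sufficiently large $n$, the exceptional pairs have an encoding in which every codeword has at most $n^2/4+0.99n$ bits.
\end{theorem}

We may assume that $n$ exceeds any fixed constant. For smaller $n$, we store the list of unlabeled chordal graphs and apply Lemma~\ref{lem:draw}.

\subsection{Algorithm for sampling unlabeled chordal graphs}

Let $\ell=\lceil n^2/4+0.99n\rceil$. The algorithm draws a \emph{ticket} from the disjoint union of the following blocks.
\begin{itemize}
\item For each $k\in\mathcal K$, block $k$ consists of all $(K,y)$, where $K\subseteq[n]$ has size $k$ and $y\in\{0,1\}^{k(n-k)}$. Such a ticket describes the split graph with clique $K$ and independent set $[n]\setminus K$, in which $y$ specifies the edges between the two sides. Every split graph is chordal.
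\item Block $*$ consists of all strings $y\in\{0,1\}^\ell$.
\end{itemize}
The block sizes have $\Theta(n^2)$ bits, but they are all divisible by $2^s$, where $s=\lceil n^2/4\rceil-n$. We therefore compute only the $O(n)$-bit integers
\[
b_k=\binom nk2^{k(n-k)-s},\qquad b_*=2^{\ell-s},\qquad b=b_*+\sum_{k\in\mathcal K}b_k.
\]
An integer $0\le x<b$ specifies a block, the set $K$ if there is one, and all but the last $s$ bits of $y$.

\begin{algorithm}[ht]
\caption{Uniform generator for unlabeled chordal graphs}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $b_*$, $b$, and $b_k$ for all $k\in\mathcal K$
\State Draw $x\in\{0,\ldots,b-1\}$ using Lemma~\ref{lem:draw}; if this fails, \Return failure
\State Draw $s$ more random bits, and form the ticket specified by $x$ and these bits
\If{the ticket is $(K,y)$, and the split graph $G$ that it describes has $K(G)=K$}
\State \Return $G$ without its labels
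\ElsIf{the ticket is in block $*$ and is the codeword of a pair $(\pi,G)$, padded with zeros}
\State \Return $G$ without its labels
\EndIf
\State \Return failure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness of Algorithm~\ref{alg:main}}

All tickets are drawn with the same probability. The accepted tickets in the blocks $k\in\mathcal K$ correspond bijectively to the typical pairs, because a typical graph $G$ is accepted only with $K=K(G)$. The accepted tickets in block $*$ correspond bijectively to the exceptional pairs. By Observation~\ref{obs:pairs}, every unlabeled chordal graph is therefore output with the same probability.

\begin{lemma}\label{lem:fail}
For large $n$, Algorithm~\ref{alg:main} fails with probability at most $2^{-n/200}$.
\end{lemma}

\begin{proof}
Step 2 fails with probability at most $2^{-n}$. Block $\lfloor n/2\rfloor$ has at least $2^{n+\lfloor n^2/4\rfloor}/(n+1)$ tickets, so the fraction of all tickets that lie in block $*$ is at most $4(n+1)2^{-n/100}$.

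Suppose a ticket $(K,y)$ in block $k$ is rejected. Then $K(G)$ is a clique of size at least $k$ that differs from $K$. It contains exactly one vertex outside $K$, and this vertex has at least $k-1$ neighbors in $K$. The fraction of tickets in block $k$ for which such a vertex exists is at most
\[
(n-k)(k+1)2^{-k}\le n^2\,2^{-n/2+\sqrt n}.
\]
The sum of the three bounds is at most $2^{-n/200}$ for large $n$.
\end{proof}

\subsection{Running time of Algorithm~\ref{alg:main}}

Step 1 uses $O(n)$ operations on $O(n)$-bit integers. Each is an addition, a shift, or a multiplication or division by a single word, so the step takes $O(n^2)$ time. The same is true of Step 3. There we find the block by successive subtraction. We then recover $K$ from its lexicographic rank, one vertex at a time, while updating a binomial coefficient. Step 2 takes $O(n^2)$ time by Lemma~\ref{lem:draw}, and Step 4 takes $O(n^2)$ time by Section~\ref{sec:chordal}.

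In Step 6, the string $y$ need not be a codeword. We run the decoder and reject if it exceeds its time bound or returns anything other than an exceptional pair. Otherwise, we encode the resulting pair, pad the codeword, and compare it with $y$. This takes $O(n^2)$ time.

The algorithm reads $s+\lceil\log b\rceil+n=n^2/4+O(n)$ random bits. Given Theorem~\ref{thm:compress}, this proves Theorem~\ref{thm:main}. Rejecting all pairs with $\pi\ne\id$ gives a generator for labeled chordal graphs with the same bounds.

\section{Encoding chordal graphs and their automorphisms}\label{sec:encoding}

In this section we prove Theorem~\ref{thm:compress}. We first encode graphs, and then pairs with $\pi\ne\id$.

\subsection{Encoding labeled chordal graphs}

Let $G$ be a chordal graph on $[n]$, and let $K=K(G)$, $k=|K|$, and $m=n-k$. Consider a vertex $v\notin K$. If $N^-(v)\subseteq K$, then $v$ has no parent, and we let $A(v)=K$. Otherwise, the \emph{parent} of $v$ is the vertex $u\in N^-(v)$ that was visited last, and we let $A(v)=N^-(u)$. In this case $u\notin K$ and $|A(v)|\le k-1$. Since $N^-(v)$ is a clique, we also have $N^-(v)\setminus\{u\}\subseteq A(v)$.

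The \emph{row} of $v$ is the string of $k$ bits whose $i$th bit is 1 if and only if $i\le|A(v)|$ and the $i$th smallest element of $A(v)$ lies in $N^-(v)$.

The set $K$, the parents, and the rows determine $G$. Indeed, the parents form a forest, and by processing it from the roots down we recover each $N^-(v)$ in $O(n)$ time. We write $K$ as a vector of $n$ bits. Following it by the parent (or $0$) and the row of each other vertex gives our first encoding.

\begin{lemma}\label{lem:basic}
The chordal graphs on $[n]$ have an encoding in which a graph with clique number $k$ receives $n+(n-k)(k+L)\le n(k+L+1)$ bits.
\end{lemma}

When $k$ is close to $n/2$, we cannot afford to write down all of the parents. However, a vertex with many earlier neighbors has a compressible row, and a vertex with few earlier neighbors gives its children short rows.

\begin{lemma}\label{lem:fine}
For large $n$, the chordal graphs on $[n]$ with $|k-n/2|\le n/100$ and with an edge outside $K$ have an encoding of length at most $n^2/4+0.985n+2L+1$.
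\end{lemma}

\begin{proof}
Call a vertex $v\notin K$ \emph{heavy} if $|N^-(v)|>31k/32$. Call it \emph{short} if it is not heavy and it has a parent that is not heavy. The remaining vertices outside $K$ are \emph{ordinary}; each has either no parent or a heavy parent. Let $h$, $j$, and $t=m-h-j$ be the numbers of heavy, short, and ordinary vertices. The later endpoint of an edge outside $K$ has a parent. Either this parent is heavy, or the endpoint is heavy or short. Hence $h+j\ge1$.

The codeword begins with $K$, $h$, and $j$, which take $n+2L$ bits. It continues as follows, with each kind of vertex listed in order of label.

\emph{Heavy vertices.} For each heavy vertex $v$, write its label and its parent (or $0$). Its row has at least $|N^-(v)|-1$ ones, and thus at most $k/32+1$ zeros. Cut the row into $\lceil k/8\rceil$ pieces of at most 8 bits. For each piece, record each zero by a 1 followed by its 3-bit position, and end the piece with a 0. The total for $v$ is at most $2L+k/4+5$ bits.

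\emph{Short vertices.} For each short vertex $v$, write its label, its parent, and the first $\lfloor31k/32\rfloor$ bits of its row. The other bits are zero, since $|A(v)|\le31k/32$.

\emph{Ordinary vertices.} Their labels are now known. For each of them, write the first $k-1$ bits of its row, and assign it a digit in $\{0,\ldots,h+1\}$. If the vertex has no parent, the digit is the last bit of its row. If its parent is the $i$th heavy vertex, where $1\le i\le h$, then the digit is $i+1$; the last bit of the row is zero in this case. Combine the $t$ digits into one integer in base $h+2$, and write it with $\lceil t\log(h+2)\rceil$ bits. Since $1+h/2\le(3/2)^h$, the ordinary vertices use at most
\[
t(k-1)+t\log(h+2)+1=tk+t\log(1+h/2)+1\le tk+hm\log(3/2)+1
\]
bits.

Adding up, the length of the codeword is at most
\[
n+km+2L+1-h\left(\frac{3k}4-m\log\frac32-2L-5\right)-j\left(\frac k{32}-2L\right).
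\]
We have $0.49n\le k,m\le0.51n$ and $\log(3/2)<0.585$. Hence $3k/4-m\log(3/2)>0.069n$ and $k/32>0.0153n$, so both expressions in parentheses exceed $0.015n$ for large $n$. The bound follows from $km\le n^2/4$ and $h+j\ge1$.

The decoder recovers all parents and rows by reading the fields in order. The conversions to and from base $h+2$ use $O(n)$ multiplications or divisions of an $O(n)$-word integer by a single word. Everything else takes $O(n)$ time per vertex.
\end{proof}

\begin{lemma}\label{lem:graphs}
For large $n$, the chordal graphs on $[n]$ have an encoding of length at most $n^2/4+n+2$, in which every graph that is not typical receives at most $n^2/4+0.99n-1$ bits.
\end{lemma}

\begin{proof}
Two initial bits select one of three cases. If $[n]\setminus K$ is independent, we write $K$ and the rows, using $n+km\le n^2/4+n$ bits. If such a graph is not typical, then $n+km<n^2/4$. Otherwise, if $|k-n/2|>n/100$, we use Lemma~\ref{lem:basic}. For large $n$, this takes at most $n+nL+n^2/4-n^2/10^4\le n^2/4$ bits. In the remaining case we use Lemma~\ref{lem:fine}.
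\end{proof}

\subsection{Encoding graphs with a nontrivial automorphism}

\begin{lemma}\label{lem:delete}
Let $\pi$ be an automorphism of a graph $G$ on $[n]$. Suppose $P\subseteq[n]$ satisfies $P\cap\pi(P)=\emptyset$, and let $Y=P\cup\pi^{-1}(P)$. Then $G$ can be computed from $\pi$, $P$, $G\setminus P$, and $G[Y]$ in $O(n^2)$ time.
\end{lemma}

\begin{proof}
The only adjacencies not given directly are those between $u\in P$ and $v\notin Y$. For such vertices, $\pi(u)$ and $\pi(v)$ both lie outside $P$, and they are adjacent if and only if $u$ and $v$ are.
\end{proof}

Suppose $\pi$ has $\mu\ge2$ moved points. Write each nontrivial cycle as $(a_1\,a_2\,a_3\cdots)$, starting with its smallest element, and let $P_\pi$ consist of the entries in even positions. Then
\[
P_\pi\cap\pi(P_\pi)=\emptyset\qquad\text{and}\qquad\mu/3\le|P_\pi|\le\mu/2.
\]
Thus Lemma~\ref{lem:delete} applies to every $P\subseteq P_\pi$, with $|Y|=2|P|$.

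\begin{lemma}\label{lem:pairs}
For large $n$, the pairs $(\pi,G)\in\Gamma$ with $\pi\ne\id$ have an encoding in which a pair with $\mu$ moved points receives at most $n^2/4+n-\lceil\mu/10\rceil n/4$ bits.
\end{lemma}

\begin{proof}
Let $P$ consist of the $r=\lceil\mu/10\rceil$ smallest elements of $P_\pi$. We write $\pi$, which determines $P$, using at most $21rL$ bits. We then write $G[Y]$ using $\binom{2r}2\le2r^2$ bits. Finally, we encode the chordal graph $G\setminus P$ by Lemma~\ref{lem:graphs}, which applies because $n-r\ge0.9n-1$. By Lemma~\ref{lem:delete}, this is an encoding. Its length is at most
\[
21rL+2r^2+\frac{(n-r)^2}4+n+2\le\frac{n^2}4+n-r\left(\frac n2-\frac{9r}4-21L-2\right).
\]
Since $r\le n/10+1$, the expression in parentheses is at least $n/4$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
The first bit says whether $\pi=\id$. If so, then $G$ is not typical, and we use Lemma~\ref{lem:graphs}. If not, we use Lemma~\ref{lem:pairs}, which needs at most $n^2/4+3n/4$ further bits.
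\end{proof}

The proof of Lemma~\ref{lem:fail} shows that there are $\Omega(2^{n^2/4+n}/n)$ labeled chordal graphs. Lemma~\ref{lem:pairs} therefore implies that, for large $n$, a random labeled chordal graph has a given automorphism with $\mu$ moved points with probability at most $2^{-\mu n/50}$. This sharpens the bound $2^{-\Omega(\max\{\mu^2,n\})}$ of~\cite{HL}.

\section{Sampling unlabeled $\omega$-colorable chordal graphs}\label{sec:omega}

In this section we prove Theorem~\ref{thm:omega}. Let $\mathcal C_N$ be the set of $\omega$-colorable chordal graphs on $[N]$, and let $c_N=|\mathcal C_N|$. To \emph{unrank} a finite set $\mathcal S$ means to evaluate a fixed bijection from $\{0,\ldots,|\mathcal S|-1\}$ to $\mathcal S$. We prove the next theorem in Sections~\ref{sec:counting} and~\ref{sec:proofs}. Part (b) is essentially due to~\cite{HLV}, but it also follows from our recurrences.

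\begin{theorem}\label{thm:unrank}
Given $n$ and $\omega$, there are deterministic algorithms that
\begin{enumerate}
\item[(a)] compute $|\Gamma^\omega|$ and unrank $\Gamma^\omega$ in time $2^{O(\sqrt\omega)}n^{O(1)}$, and
\item[(b)] compute $c_n$ and unrank $\mathcal C_n$ in time $n^{O(1)}$.
\end{enumerate}
\end{theorem}

If $\omega<10^6L$, then Theorem~\ref{thm:omega} follows from part (a), Lemma~\ref{lem:draw}, and Observation~\ref{obs:pairs}. For the rest of this section, assume $10^6L\le\omega\le n$. We first show that deleting a vertex saves $\Omega(\omega)$ bits.

\begin{lemma}\label{lem:growth}
If $n/2\le N<n$, then $c_{N+1}\ge2^{\omega/10-1}c_N$.
\end{lemma}

\begin{proof}
Let $a=\lfloor\omega/4\rfloor\le N/2$. The split graphs with clique $[a]$ and independent set $[N]\setminus[a]$ show that $c_N\ge2^{a(N-a)}\ge2^{N(\omega/8-1/2)}$. By Lemma~\ref{lem:basic}, at most $2^{N(\omega/10+L+1)}\le c_N/2$ of the graphs in $\mathcal C_N$ have clique number at most $\omega/10$. Each of the others has a clique of size $\lceil\omega/10\rceil<\omega$. Joining a new vertex $N+1$ to any subset of this clique gives a graph in $\mathcal C_{N+1}$, and all of these graphs are distinct.
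\end{proof}

To apply Lemma~\ref{lem:delete}, we must also pay for $G[Y]$. We make this cheap by choosing $P$ so that $G[Y]$ has no large clique. For $1\le r\le n/2$, let $\ell_r=r(\lceil\omega/20\rceil+40000L)$.

\begin{lemma}\label{lem:ticket}
There is an injection that maps each $(\pi,G)\in\Gamma^\omega$ with $\pi\ne\id$ to a triple $(r,y,H)$, where $1\le r\le n/2$, $y\in\{0,1\}^{\ell_r}$, and $H\in\mathcal C_{n-r}$. The injection and its inverse can be computed in polynomial time.
\end{lemma}

\begin{proof}
Color $G$ greedily with at most $\omega$ colors, and divide the colors into 80 groups of size at most $\lceil\omega/80\rceil$. Classify each $v\in P_\pi$ by the color groups of $v$ and of $\pi^{-1}(v)$. Let $P$ be the first largest of these $6400$ classes, and let $r=|P|$. If $\pi$ has $\mu$ moved points, then $\mu/19200\le r\le n/2$. The set $Y=P\cup\pi^{-1}(P)$ uses colors from at most two groups, so $G[Y]$ has clique number at most $\omega/40+2$.

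Let $H=G\setminus P$. The string $y$ consists of $\pi$, the list of elements of $P$, and the codeword of $G[Y]$ from Lemma~\ref{lem:basic}, padded with zeros. Before padding, its length is at most
\[
38401rL+rL+2r(\omega/40+L+3)\le\ell_r.
\]
Lemma~\ref{lem:delete} recovers $(\pi,G)$ from $(r,y,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
The tickets are now the graphs in $\mathcal C_n$ together with all triples $(r,y,H)$ in the range described in Lemma~\ref{lem:ticket}. By Lemma~\ref{lem:growth}, the number of triples with a given $r$ is
\[
2^{\ell_r}c_{n-r}\le2^{-r(\omega/20-40000L-2)}c_n\le2^{-r}c_n.
\]
Hence there are at most $2c_n$ tickets. Using Theorem~\ref{thm:unrank}(b), we can count and unrank them in polynomial time, so we can draw one by Lemma~\ref{lem:draw}.

A ticket $G\in\mathcal C_n$ is accepted as the pair $(\id,G)$. A triple is accepted if it is the image of a pair under the injection of Lemma~\ref{lem:ticket}. As before, we test this by decoding with a time limit, checking that the result is a pair in $\Gamma^\omega$ with $\pi\ne\id$, and encoding it again. Every pair in $\Gamma^\omega$ has exactly one accepted ticket, so we have a uniform generator for $\Gamma^\omega$. It succeeds with probability at least $(1-2^{-n})/2\ge1/4$. We run it up to $3n$ times and output the graph of the first accepted pair, without labels. The probability that all trials fail is at most $(3/4)^{3n}\le2^{-n}$.
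\end{proof}

\section{Counting unlabeled $\omega$-colorable chordal graphs}\label{sec:counting}

In this section we state the recurrences behind Theorems~\ref{thm:count} and~\ref{thm:unrank}. Their proofs and the running time analysis are in Section~\ref{sec:proofs}. We fix $n$ and $\omega$, and we may assume $\omega\le n$.

Let $\sigma$ be a permutation of a set $X$ with $0\le|X|\le\omega$, and let $W$ be a finite label set disjoint from $X$. An \emph{extension} of $\sigma$ to $W$ is a pair $(\pi,G)$ with the following properties: $G$ is an $\omega$-colorable chordal graph on $X\cup W$, the set $X$ is a clique of $G$, and $\pi$ is an automorphism of $G$ that agrees with $\sigma$ on $X$. The \emph{components} of the extension are the connected components of $G[W]$. The extension is \emph{full} if it has exactly one component and this component sees all of $X$. We write $\varnothing$ for the permutation of the empty set.

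\begin{definition}
Let $|W|=k$. Each counter function is the number of extensions of the stated kind, divided by $k!$.
\begin{enumerate}
\item $a(k)$ counts all extensions of $\varnothing$.
\item $f(\sigma,k)$, for $k\ge1$, counts the full extensions of $\sigma$.
\item $g(\sigma,Z,k)$, for a set $Z\subseteq X$ that is invariant under $\sigma$, counts the extensions of $\sigma$ in which every component has a neighbor in $X\setminus Z$.
\end{enumerate}
\end{definition}

By relabeling, these values depend only on $k$ and on the cycle types of $\sigma$ and $\sigma|_Z$. The base cases are $a(0)=g(\sigma,Z,0)=1$. By Observation~\ref{obs:pairs}, the number that we want is $a(n)=|\Gamma^\omega|/n!$.

To compute $a$ and $g$, we remove the component that contains the smallest label in $W$, together with its images under $\pi$. In the recurrences, $d\ge1$ is the size of this component, $p\ge1$ is the number of components removed, and $T$ is the neighborhood of the component. Let $\mathcal T_p(\sigma)$ be the family of subsets of $X$ that are invariant under $\sigma^p$.

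\begin{lemma}\label{lem:ag}
For $k\ge1$, we have
\begin{align*}
k\,a(k)&=\sum_{pd\le k}d\,f(\varnothing,d)\,a(k-pd),\\
k\,g(\sigma,Z,k)&=\sum_{pd\le k}\ \sum_{\substack{T\in\mathcal T_p(\sigma)\\T\not\subseteq Z}}d\,f(\sigma^p|_T,d)\,g(\sigma,Z,k-pd).
\end{align*}
\end{lemma}

To compute $f$, we move a nonempty invariant set $Q\subseteq W$ into the root clique. For a partition $\lambda$ of $q$, let $\sigma_\lambda$ be a permutation of $X\cup Q$, where $|Q|=q$, that agrees with $\sigma$ on $X$ and has cycle type $\lambda$ on $Q$. The partition with a single part is written $(q)$. There are $q!/z_\lambda$ permutations of $Q$ of type $\lambda$, where $z_\lambda=\prod_ii^{m_i}m_i!$ and $m_i$ is the number of parts equal to $i$. Let $\mathcal S_p(\sigma_\lambda)$ be the family of sets $T\in\mathcal T_p(\sigma_\lambda)$ such that
\begin{itemize}
\item $T$ meets every cycle of $\sigma_\lambda$ in $Q$, and
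\item if $p=1$, then $X\not\subseteq T$.
\end{itemize}

\begin{lemma}\label{lem:f}
For $k\ge1$ and $q_0=\min\{k,\omega-|X|\}$, we have
\begin{align*}
k\,f(\sigma,k)={}&\sum_{q=1}^{q_0}g(\sigma_{(q)},X,k-q)\\
&+\sum_{q=1}^{q_0}\sum_{\lambda\vdash q}\frac1{z_\lambda}\sum_{pd\le k-q}\ \sum_{T\in\mathcal S_p(\sigma_\lambda)}d\,f(\sigma_\lambda^p|_T,d)\,g(\sigma_\lambda,X,k-q-pd).
\end{align*}
\end{lemma}

The first line covers the case in which the orbit of the smallest label can be added to the root clique. In the second line, $Q$ consists of the addable orbits that are closest to the smallest label.

\section{Proofs of Theorems~\ref{thm:count} and~\ref{thm:unrank}}\label{sec:proofs}

\subsection{Automorphism properties}

The \emph{core} of an extension $(\pi,G)$ of $\sigma$ to $W$ is the invariant set
\[
U=\{v\in W:X\cup\orb(v)\text{ is a clique}\}.
\]
If we delete an orbit $O\subseteq W$, we obtain an extension with core $U\setminus O$. If $W\ne\emptyset$, then $W$ contains a simplicial vertex of $G$, because $X$ is a clique. The orbit of such a vertex consists of simplicial vertices. We will also use two immediate facts: adjacent simplicial vertices have the same closed neighborhood, and an interior vertex of an induced path is not simplicial.

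\begin{lemma}\label{lem:nonempty}
The core of a full extension is nonempty.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $G$ is complete, then $U=W$. Otherwise, let $O\subseteq W$ be an orbit of simplicial vertices.

We claim that every $v\in O$ has a neighbor in $W\setminus O$. If not, then all vertices of $N[v]\cap W$ are simplicial, so they all have closed neighborhood $N[v]$. As $G[W]$ is connected, this gives $W\subseteq N[v]$. As $W$ sees all of $X$, it also gives $X\subseteq N[v]$. Then $G$ is complete, which is a contradiction.

If $v'\in W\setminus O$ is a neighbor of $v\in O$, then $N[v]\subseteq N[v']$. Hence $W\setminus O$ is nonempty and sees all of $X$. It is also connected, since a shortest path in $G[W]$ has no interior vertex in $O$. Deleting $O$ therefore leaves a full extension, and its core $U\setminus O$ is nonempty by induction.
\end{proof}

\begin{lemma}\label{lem:orbits}
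If there is an edge between two orbits $O,O'\subseteq U$, then $O\cup O'$ is a clique.
\end{lemma}

\begin{proof}
Assume $O\ne O'$. The sets $N(u)\cap O'$ for $u\in O$ all have the same positive size. Suppose two of them differ, say for $u_1$ and $u_2$. Then there are $v_1,v_2\in O'$ such that $v_i$ is adjacent to $u_i$ but not to $u_{3-i}$. Since $O$ and $O'$ are cliques, $u_1v_1v_2u_2$ is an induced 4-cycle, which is impossible. So all of these sets are equal. Their common value is a nonempty invariant subset of $O'$, and hence is $O'$.
\end{proof}

\begin{lemma}\label{lem:convex}
Every induced path in $G[W]$ whose ends are in $U$ lies entirely in $U$. Consequently, $N(D)\cap U$ is a clique for every connected component $D$ of $G[W\setminus U]$.
\end{lemma}

\begin{proof}
We use induction on $|W|$ plus the length of the path, and we may assume that the path has an interior vertex. Let $O\subseteq W$ be an orbit of simplicial vertices. If $O$ is disjoint from the path, delete $O$ and apply induction.

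Otherwise, $O$ contains an end $u$ of the path. Since $u\in U$, the set $X\cup O$ is a clique, so all vertices of $O$ have closed neighborhood $N[u]$. Thus $N[u]$ is an invariant clique that contains $X$, which implies $N[u]\cap W\subseteq U$. In particular, the vertex after $u$ on the path is in $U$. We apply induction to the path with $u$ removed.

For the second statement, suppose two vertices of $N(D)\cap U$ are non-adjacent. A shortest path between them with interior in $D$ is induced, and this contradicts the first statement.
\end{proof}

\subsection{Proofs of recurrences}

Suppose $|W|=k\ge1$, and let $w=\min W$. Given an extension, let $D$ be the component that contains $w$, and let $p\ge1$ be minimal such that $\pi^p(D)=D$. The \emph{signature} of the extension is $(p,d,T)$, where $d=|D|$ and $T=N(D)$. Note that $pd\le k$ and $T\in\mathcal T_p(\sigma)$. The following decomposition appears in other forms in~\cite{HL,Sun}.

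\begin{lemma}\label{lem:bundle}
Let $pd\le k$ and $T\in\mathcal T_p(\sigma)$. The extensions of $\sigma$ to $W$ with signature $(p,d,T)$ are in bijection with the choices of
\begin{enumerate}
\item[(i)] a set $D\subseteq W$ of size $d$ that contains $w$, together with injections $\varphi_1,\ldots,\varphi_{p-1}\colon D\to W\setminus D$ that have pairwise disjoint images;
\item[(ii)] a full extension $(\theta,H)$ of $\sigma^p|_T$ to $D$; and
\item[(iii)] an extension of $\sigma$ to the remaining $k-pd$ vertices of $W$.
\end{enumerate}
The components of the extension are those in (iii), along with $p$ components whose neighborhoods are $T,\sigma(T),\ldots,\sigma^{p-1}(T)$. There are $(k-1)!\,d\,f(\sigma^p|_T,d)/(k-pd)!$ choices for (i) and (ii) together.
\end{lemma}

\begin{proof}
Given $(\pi,G)$, let $\varphi_i=\pi^i|_D$, $H=G[T\cup D]$, and $\theta=\pi^p|_{T\cup D}$. We obtain (iii) by deleting $D,\pi(D),\ldots,\pi^{p-1}(D)$.

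Conversely, suppose (i)--(iii) are given, and let $\varphi_0$ be the identity on $D$. For $0\le i<p$, let $H_i$ be the copy of $H$ obtained by applying $\sigma^i$ to $T$ and $\varphi_i$ to $D$. Glue each $H_i$ to the graph in (iii) at the clique $\sigma^i(T)$. The result $G$ is chordal and has clique number at most $\omega$. Extend the permutation in (iii) by setting, for $v\in D$,
\[
\pi(\varphi_i(v))=\varphi_{i+1}(v)\quad(0\le i<p-1),\qquad\pi(\varphi_{p-1}(v))=\theta(v).
\]
Then $\pi$ maps $H_i$ onto $H_{i+1}$ for $i<p-1$. It maps $H_{p-1}$ onto $\theta(H)=H_0$, because $\theta$ agrees with $\sigma^p$ on $T$. Hence $\pi$ is an automorphism of $G$. The signature is $(p,d,T)$, and the two constructions are inverse to each other.

There are $\binom{k-1}{d-1}(k-d)!/(k-pd)!$ choices for (i), and $d!\,f(\sigma^p|_T,d)$ choices for (ii). Their product is the stated number.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ag}]
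Since $Z$ is invariant, an extension with signature $(p,d,T)$ is counted by $g$ if and only if $T\not\subseteq Z$ and its part (iii) is counted by $g$. By Lemma~\ref{lem:bundle}, when $T\not\subseteq Z$ the number of these extensions is
\begin{equation}\label{eq:sig}
(k-1)!\,d\,f(\sigma^p|_T,d)\,g(\sigma,Z,k-pd).
\end{equation}
Now sum over all signatures and divide by $(k-1)!$. The argument for $a$ is the same, with $X=T=\emptyset$ and no condition on the components.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Call a nonempty invariant set $Q\subseteq W$ \emph{admissible} for an extension $(\pi,G)$ if $X\cup Q$ is a clique and every component of $G[W\setminus Q]$ has a neighbor in $Q$. An extension that has an admissible set is full. Conversely, in a full extension, every nonempty invariant set $Q\subseteq W$ for which $X\cup Q$ is a clique is admissible. An admissible set satisfies $Q\subseteq U$ and $|Q|\le q_0$. If we fix $Q$ and $\rho=\pi|_{X\cup Q}$, then the extensions for which $Q$ is admissible are precisely the extensions of $\rho$ to $W\setminus Q$ that are counted by $g(\rho,X,k-|Q|)$.

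\emph{Case 1: $w\in U$.} The full extensions in this case are exactly those for which $Q=\orb(w)$ is admissible. There are $(k-1)!/(k-q)!$ ways to choose a cycle of length $q$ through $w$. Each can be completed in $(k-q)!\,g(\sigma_{(q)},X,k-q)$ ways. The total is $(k-1)!$ times the first line of the recurrence.

\emph{Case 2: $w\notin U$.} Call an admissible set $Q$ \emph{good} if $w\notin Q$ and the signature $(p,d,T)$ of $(\pi,G)$, viewed as an extension of $\rho$ to $W\setminus Q$, satisfies $T\in\mathcal S_p(\rho)$. We claim that a full extension has exactly one good set if $w\notin U$, and none if $w\in U$.

Suppose that $Q$ is good, and let $D$ be the component of $G[W\setminus Q]$ that contains $w$. If $p\ge2$, then for each $v\in D$, the vertices $v$ and $\pi(v)$ lie in different components and are thus non-adjacent. If $p=1$, then $X\not\subseteq T$, so no vertex of $D$ is adjacent to all of $X$. In both cases $D\cap U=\emptyset$, and in particular $w\notin U$. Moreover, $N(D)\cap W\subseteq Q\subseteq U$, so $D$ is the component of $G[W\setminus U]$ that contains $w$. Since $T$ meets every cycle in $Q$, we conclude that
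\begin{equation}\label{eq:Q}
Q=\bigcup_{u\in N(D)\cap U}\orb(u).
\end{equation}
Hence there is at most one good set.

Now suppose that $w\notin U$. Let $D$ be the component of $G[W\setminus U]$ that contains $w$, and define $Q$ by~\eqref{eq:Q}. This set is nonempty, because $G[W]$ is connected and $U\ne\emptyset$ by Lemma~\ref{lem:nonempty}. By Lemmas~\ref{lem:convex} and~\ref{lem:orbits}, $X\cup Q$ is a clique, so $Q$ is admissible. The set $T=N(D)$ is contained in $X\cup Q$, so $D$ is a component of $G[W\setminus Q]$. By construction, $T$ meets every cycle in $Q$. Finally, suppose that $p=1$. Then the restriction of $(\pi,G)$ to $T\cup D$ is a full extension of $\pi|_T$. By Lemma~\ref{lem:nonempty}, some $v\in D$ is such that $T\cup\orb(v)$ is a clique. Since $v\notin U$, we must have $X\not\subseteq T$. Thus $Q$ is good, which proves the claim.

It remains to count extensions together with a good set. There are $\binom{k-1}q\,q!/z_\lambda$ choices for a $q$-element set $Q\subseteq W\setminus\{w\}$ and a permutation of $Q$ of type $\lambda$. Every $T\in\mathcal S_p(\rho)$ satisfies $T\not\subseteq X$. So by~\eqref{eq:sig}, the number of completions with signature $(p,d,T)$ is
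\[
(k-q-1)!\,d\,f(\rho^p|_T,d)\,g(\rho,X,k-q-pd).
\]
Since $\binom{k-1}q\,q!\,(k-q-1)!=(k-1)!$, the total is $(k-1)!$ times the second line of the recurrence. The two cases together account for all $k!\,f(\sigma,k)$ full extensions.
\end{proof}

\subsection{Running time}\label{sec:time}

The integers up to $\omega$ have $2^{O(\sqrt\omega)}$ partitions in total~\cite{HR}. A table entry is indexed by $k\le n$ and by at most two such partitions, so there are $2^{O(\sqrt\omega)}n$ entries. We fill in the tables in order of increasing $k$, computing $f$ before $a$ and $g$ for each $k$. Each entry is an integer with $O(n^2)$ bits divided by $k!$, so every arithmetic operation takes polynomial time.

Apart from the sums over $T$, each recurrence has $2^{O(\sqrt\omega)}n^{O(1)}$ terms. Let $\rho$ denote $\sigma$ or $\sigma_\lambda$, as appropriate. The summand depends on $T$ only through the cycle type of $\rho^p|_T$, so it suffices to count the sets $T$ of each type. We do this with the polynomials used by Sun~\cite{Sun}.

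A cycle $O$ of $\rho$ splits into $j=\gcd(|O|,p)$ cycles of $\rho^p$, each of length $|O|/j$. Introduce variables $y_1,\ldots,y_\omega$, and let $\phi_O=(1+y_{|O|/j})^j$. For an invariant set $A$, let $\Phi(A)=\prod_{O\subseteq A}\phi_O$, where the product is over cycles of $\rho$. The coefficient of $\prod_iy_i^{m_i}$ in $\Phi(A)$ is the number of sets $T\subseteq A$ in $\mathcal T_p(\rho)$ on which $\rho^p$ has $m_i$ cycles of length $i$ for each $i$. In the same way, the sets $T$ in Lemma~\ref{lem:ag} are enumerated by $\Phi(X)-\Phi(Z)$, and those in Lemma~\ref{lem:f} are enumerated by
\[
\Phi(X)\prod_{O\subseteq Q}(\phi_O-1)\quad\text{if }p\ge2,\qquad
\Big(\Phi(X)-\prod_{O\subseteq X}y_{|O|}\Big)\prod_{O\subseteq Q}(\phi_O-1)\quad\text{if }p=1.
\]
Every monomial in a partial product corresponds to a partition of an integer that is at most $\omega$. These polynomials can therefore be expanded in time $2^{O(\sqrt\omega)}n^{O(1)}$. This proves Theorem~\ref{thm:count}.

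\subsection{Unranking}

After multiplication by $(k-1)!$, each recurrence expresses a set of extensions as a disjoint union of Cartesian products, by means of the explicit bijections above. Given an index, we locate its summand by successive subtraction, where sets $T$ of the same type are grouped together. We then split the index into one index for each factor, using division with remainder. The factors are of three kinds.
\begin{itemize}
\item Subsets, injections, and permutations with a prescribed cycle type. We unrank these one label at a time. The numbers of completions are given by binomial coefficients, factorials, and the numbers $q!/z_\lambda$.
\item A set $T$ of a prescribed type. We decide, for one cycle of $\rho^p$ at a time, whether it belongs to $T$. Each polynomial in Section~\ref{sec:time} is a product, or a difference of two products, in which the factor for $O$ enumerates the permitted values of $T\cap O$. We count completions by restricting each factor to the values that agree with the decisions made so far. A restricted factor is a polynomial in one variable whose nonzero coefficients are binomial coefficients.
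\item Sets counted by $a$, $f$, or $g$. We unrank these recursively.
\end{itemize}
Each call to $f$ places a nonempty set $Q$ of vertices in a root clique, and these sets are disjoint. Each call to $a$ or $g$ with $k\ge1$ makes one call to $f$. Hence there are $O(n)$ calls in total, which proves Theorem~\ref{thm:unrank}(a).

For part (b), we restrict all of the bijections to extensions with $\pi=\id$. The only terms that remain have $p=1$ and $\lambda=(1,\ldots,1)$, and in the first line of Lemma~\ref{lem:f} only $q=1$ remains. Every cycle type is now determined by the size of the underlying set. The tables and the polynomials thus have polynomial size, and the same procedure computes $c_n$ and unranks $\mathcal C_n$ in time $n^{O(1)}$. This completes the proofs of Theorems~\ref{thm:unrank} and~\ref{thm:omega}.

\section{Conclusion}

We have shown that unlabeled chordal graphs can be sampled exactly in optimal time, by compressing the rare cases rather than counting them. Combined with a counting algorithm for small cliques, the same idea gives a polynomial-time sampler for every bound on the clique number. We have not optimized the constants. In particular, the threshold on $n$ in Section~\ref{sec:sampler} and the threshold on $\omega$ in Section~\ref{sec:omega} are large, and a practical implementation would need tighter codes.

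Several questions remain. We do not know whether unlabeled chordal graphs can be counted exactly in polynomial time, or whether the running time in Theorem~\ref{thm:omega} can be made nearly linear in $n\omega$. Also, Lemma~\ref{lem:delete} holds for all graphs. It would be interesting to know whether it can be used for classes that grow more slowly, such as the strongly chordal and chordal bipartite graphs proposed in~\cite{HL}.

\end{document}
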